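\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\HL}{\widehat{\mathcal L}}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\dv}{\mathsf d}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.}\ \ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\title{\bf Uniqueness and the evolution of diversity in dynamical models for the Pitman-Yor process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Feng and Sun introduced a family of diffusions, indexed by a parameter $\gamma$, that are reversible for the Pitman-Yor process or the two-parameter Poisson-Dirichlet distribution. For $\gamma$ equal to the stable parameter $\alpha$ they found an explicit generator whose drift contains the $\alpha$-diversity. We determine when the generator characterizes the process and how the diversity evolves. Each question has a phase transition. For $\gamma=\alpha$, the generator is essentially self-adjoint, and its martingale problem has a unique stationary solution, if and only if $\alpha\ge 2/3$. For smaller $\alpha$ it has a conserved quantity, which produces uncountably many reversible solutions. The diversity satisfies a stochastic logistic equation if $\alpha\ge1/2$, and is locally a fractional Brownian motion if $\alpha<1/2$. For general $\gamma<1$ the two thresholds are $\alpha+2\gamma=2$ and $\alpha+\gamma=1$. In particular, the diversity of Petrov's diffusion is locally a fractional Brownian motion of Hurst index $\alpha/2$, and we compute its $2/\alpha$-variation. We also identify the limit of the finite dimensional models for all $\alpha$ and all $\gamma<1$, which answers a question of Feng and Sun.
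\end{abstract}

\section{Introduction}

Fix $0<\alpha<1$ and $\theta>-\alpha$. Break a stick of unit length by removing, at the $n$-th step, an independent Beta$(1-\alpha,\theta+n\alpha)$ fraction of what is left. The ranked lengths $x_1\ge x_2\ge\cdots$ of the pieces follow the {\it two-parameter Poisson-Dirichlet distribution} PD$(\alpha,\theta)$. Give the pieces independent labels $\xi_i$, drawn from a diffuse probability $\nu_0$ on a compact metric space $S$. The law $\Pi$ of $\mu=\sum_i x_i\delta_{\xi_i}$ is the {\it Pitman-Yor process}. The masses obey a power law: the limit
\[
L=\lim_{i\to\infty}i\,x_i^\alpha
\]
exists and is positive almost surely (\cite{PY}). Up to the factor $\Gamma(1-\alpha)$ it is the {\it $\alpha$-diversity}, which governs the number of types in a large sample. We write $H_\beta=\sum_ix_i^\beta$ and $\mu^\beta=\sum_ix_i^\beta\delta_{\xi_i}$.

The classical dynamical model for $\alpha=0$ is the infinitely-many-neutral-alleles model of Ethier and Kurtz \cite{EK}, which is characterized by its generator. Petrov \cite{P} extended this {\it unlabelled model} to positive $\alpha$, and its Dirichlet form was studied in \cite{FS0}. A {\it labelled model} with the same ranked masses was built pathwise by Forman, Rizzolo, Shi and Winkel \cite{FRSW}; see also \cite{FPRW23,FS19}.

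Feng and Sun \cite{FS} then proposed to let a type of frequency $x_i$ be resampled at a rate proportional to $x_i^{1+\gamma}$. The case $\gamma=0$ is Petrov's. They constructed labelled and unlabelled diffusions for $\gamma=\alpha$ and for $\gamma\ge1$. When $\gamma=\alpha$ the generator is explicit, and new types arrive at rate $\alpha L/2$. They showed that within the two-parameter family this generator has only one invariant measure (\cite[Propositions 2.6 and 3.3]{FS}).

Their construction raises three questions. Does the generator determine the process? How does the diversity, which drives the process, itself evolve? What happens for the remaining values of $\gamma$? The last question is posed in \cite[Remark 5.4]{FS}. The second is older. Ruggiero, Walker and Favaro \cite{RWF} and Ruggiero \cite{R} derived one dimensional diffusions from Markov chains that approximate the number of types. For the branching processes underlying Petrov's diffusion, the diversity is known to be H\"older continuous of every order less than $\alpha/2$ (\cite{FPRW21,FRSW}).

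In this paper we answer the three questions for $0\le\gamma<1$. Put
\[
\kappa=1-\gamma,\qquad a=\frac{\alpha}{1-\gamma}.
\]
We show that the finite dimensional models always converge, and that the limit has a generator on cylinder functions exactly when $\gamma>\alpha/2$. This generator determines the process if and only if $a\ge2$. The diversity has finite quadratic variation if $a\ge1$. If $a<1$, it is locally a fractional Brownian motion of Hurst index $a/2$. For the model $\gamma=\alpha$ the conclusions are as follows.
\begin{center}
\begin{tabular}{c|c|c}
&stationary solutions&diversity of the Feng-Sun diffusion\\ \hline
$0<\alpha<1/2$&uncountably many&fractional, Hurst index $\frac{\alpha}{2(1-\alpha)}$\\
$1/2\le\alpha<2/3$&uncountably many&stochastic logistic equation\\
$2/3\le\alpha<1$&one&stochastic logistic equation
\end{tabular}
\end{center}

The two thresholds have a common source. The numbers $(x_iL^{-1/\alpha})^\kappa$ are, up to a change of measure, Poisson points with intensity $az^{-1-a}dz$. Their compensated sum $Z$ exists exactly when $a<2$. The formal gradient of $Z$ multiplies all the masses by a common factor, and a function of the frequencies does not change under this operation. Hence $Z$ is a conserved quantity for the generator, although the diffusion of \cite{FS} does not conserve it. When $a<1$ the sum converges without compensation, and the same gradient has finite length. It then imposes a constraint on the whole domain of the Dirichlet form, and this constraint makes the diversity rough.

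Some of our tools come from earlier work. We use the description of independent Poisson particles by second quantization, due in the diffusion setting to Albeverio, Kondratiev and R\"ockner \cite{AKR}, and Gaffney's cutoff argument for complete manifolds. For uniqueness problems in general see \cite{Eb}. Dello Schiavo and Sodini \cite{DS} recently proved essential self-adjointness for diffusions on discrete measures of Gamma type, which corresponds to $\alpha=0$. For $\gamma=0$, the diversity is represented in \cite{FPRW21} through local times of a spectrally positive stable process. Fractional limits and power variations for local times of symmetric stable processes go back to Rosen \cite{Ro} and Marcus and Rosen \cite{MR}. These results suggest the index $\alpha/2$, but our proof does not use local times.

Section 2 constructs the models and their generators. Section 3 treats uniqueness, and Section 4 treats the diversity. For the theory of Dirichlet forms we refer to \cite{FOT}.

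\section{The models with a general index}

Throughout, $0\le\gamma<1$. We write $\|\cdot\|_p$ for the norm of $L^p(\Pi)$, where $2\le p<\infty$, and $C$ for constants that may depend on $p$ and on the parameters. Let $\F$ be the space of cylinder functions
\[
F(\mu)=f(\langle\phi_1,\mu\rangle,\dots,\langle\phi_n,\mu\rangle),\qquad f\in C^\infty(\mathbb R^n),\ \phi_j\in B_b(S),
\]
on the space ${\mathcal P}_1(S)$ of probability measures. Put $\bar\phi=\phi-\langle\phi,\mu\rangle$, and let $D_iF=\sum_j\partial_jf\,\bar\phi_j(\xi_i)$ be the derivative in the direction $\delta_{\xi_i}-\mu$. The form of \cite{FS} is
\[
\E(F,G)=\frac12\int[F,G]\,d\Pi,\qquad [F,G]=\sum_ix_i^{1+\gamma}D_iF\,D_iG.
\]
We abbreviate $[F]=[F,F]$ and $\E(F)=\E(F,F)$.

In the unlabelled model the state space is $\overline\nabla_\infty=\{x_1\ge x_2\ge\cdots\ge0,\ \sum x_i\le1\}$. There $\F$ is replaced by the smooth functions of finitely many of $H_2,H_3,\dots$, and $D_i=\partial_i-\sum_jx_j\partial_j$. Using only polynomials in the $H_n$, as in \cite{FS}, changes none of the closures below. Unless we say otherwise, our arguments apply to both models; in the unlabelled one, take $\phi=1$ and forget the labels. In both models the $D_iF$ are uniformly bounded for $F\in\F$, and
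\begin{equation}\label{euler}
\sum_ix_iD_iF=0 .
\end{equation}

For $0<u\le1$ and $\gamma>\alpha/2$ define
\[
\Delta_\phi(u)=\sum_{x_i>u}\phi(\xi_i)-\nu_0(\phi)Lu^{-\alpha},\qquad
R(\phi)=\gamma L\nu_0(\phi)+\gamma(\gamma-\alpha)\int_0^1u^{\gamma-1}\Delta_\phi(u)\,du .
\]
By Proposition \ref{count} below, $\|R(\phi)\|_p\le C\|\phi\|_\infty$. One has $R(\phi)=\alpha L\nu_0(\phi)$ for $\gamma=\alpha$, and $R(\phi)=(\gamma-\alpha)\langle\phi,\mu^\gamma\rangle$ for $\gamma>\alpha$. With $R(\bar\phi)=R(\phi)-\langle\phi,\mu\rangle R(1)$, set
\begin{equation}\label{gen}
\LL F=\frac12\sum_{j,l}\partial_j\partial_lf\,\langle\bar\phi_j\bar\phi_l,\mu^{1+\gamma}\rangle
+\frac12\sum_j\partial_jf\,\Big\{R(\bar\phi_j)-(\theta+\gamma+1)\langle\bar\phi_j,\mu^{1+\gamma}\rangle\Big\}.
\end{equation}
For $\gamma=\alpha$ this is the labelled generator of \cite{FS}. In the unlabelled model, $\LL$ is given by (\ref{lin}) below and the chain rule, and again agrees with \cite{FS} for $\gamma=\alpha$.

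Finally, take a nested sequence of finite Borel partitions of $S$ whose diameters tend to zero, and discard $\nu_0$-null cells. Let $B^k(s)$ be the cell of the $k$-th partition that contains $s$. Let $\F_k$ consist of the smooth functions of the cell masses. The finite dimensional form of \cite[\S5.3]{FS} can be written as
\begin{equation}\label{fin}
\E^k(F)=\frac12\int\sum_ix_i\,\mu(B^k(\xi_i))^\gamma(D_iF)^2\,d\Pi,\qquad F\in\F_k .
\end{equation}
We regard a vector of cell masses as a measure by choosing one point in each cell.

\begin{thm}\label{thm2}
{\rm (i)} In both models $(\E,\F)$ is closable. Its closure $(\E,D(\E))$ is a regular Dirichlet form, associated with a conservative reversible diffusion $X$, which we take to be stationary. The ranked masses of the labelled diffusion have the finite dimensional distributions of the unlabelled one.

\noindent{\rm (ii)} Each $\E^k$ is closable, and the associated stationary diffusions converge in law in $C([0,\infty),{\mathcal P}_1(S))$ to the labelled diffusion $X$.

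\noindent{\rm (iii)} If $\gamma>\alpha/2$, the generator of $(\E,D(\E))$ extends $(\LL,\F)$. If $\gamma\le\alpha/2$, the domain of the labelled generator does not contain $\F$.
\end{thm}

\subsection{Poisson coordinates}

Under a probability $\mathbf P$, let $\eta=\sum_i\delta_{(y_i,\xi_i)}$ be a Poisson process on $(0,\infty)\times S$ with intensity
\[
m(dy,ds)=\alpha y^{-1-\alpha}dy\,\nu_0(ds).
\]
Put $T=\sum_iy_i$ and $x_i=y_i/T$. By \cite[Propositions 10 and 14]{PY}, $L=T^{-\alpha}$, and $\mu$ has law $\Pi$ under $cT^{-\theta}\mathbf P$, where $c$ is a normalizing constant. Since $y_i=x_iL^{-1/\alpha}$, we may identify $\eta$ with $\mu$.

The stable variable $T$ has finite $\mathbf P$-moments of every order less than $\alpha$, positive or negative. So $T^{-\theta}\in L^r(\mathbf P)$ for some $r>1$. By H\"older's inequality, moment bounds of all orders pass from $\mathbf P$ to $\Pi$. In particular $L$ and $\log L$ have all moments under $\Pi$.

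Write $N(g,\phi)=\sum_ig(x_i)\phi(\xi_i)$ and $N(g)=N(g,1)$. The letter $u$ always denotes the variable of $g$.

\begin{pro}\label{count}
We have $\|\Delta_\phi(u)\|_p\le C\|\phi\|_\infty u^{-\alpha/2}$. If $g\in C^1(0,1]$, $g(0+)=0$ and $\int_0^1|g'|u^{-\alpha}du<\infty$, then
\begin{equation}\label{dec}
N(g,\phi)=\nu_0(\phi)L\int_0^1g'(u)u^{-\alpha}du+\int_0^1g'(u)\Delta_\phi(u)\,du .
\end{equation}
In particular $H_\beta$ has all moments for $\beta>\alpha$.
\end{pro}

\pf Under $\mathbf P$, the process $M(v)=\sum_{y_i^{-\alpha}<v}\phi(\xi_i)-v\nu_0(\phi)$ is a compensated compound Poisson process of unit rate. The Burkholder-Davis-Gundy inequality gives $\|\sup_{v\le w}|M(v)|\|_p\le C\|\phi\|_\infty w^{1/2}$ for $w\ge1$. Now $\Delta_\phi(u)=M(Lu^{-\alpha})$. Splitting according to the integer part of $L$, we get
\[
\|\Delta_\phi(u)\|_p\le C\|\phi\|_\infty\sum_{n\ge1}\Pi(L\ge n-1)^{1/(2p)}(nu^{-\alpha})^{1/2},
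\]
and the series converges. Formula (\ref{dec}) is Fubini's theorem.\eop

We shall use the Mecke formula $\mathbf E\sum_i\Psi(y_i,\xi_i,\eta)=\mathbf E\int\Psi(y,s,\eta+\delta_{(y,s)})\,m(dy,ds)$; see \cite{LP}. Consider functions $F$ such that $y\mapsto F(\eta+\delta_{(y,s)})$ has a locally absolutely continuous version for almost every $(\eta,s)$. For these the partial derivatives $\partial_{y_i}F$ are defined almost everywhere. Put $D_iF=T\partial_{y_i}F$, which agrees with the earlier definition on $\F$. Let $W$ be the space of such $F\in L^2(\Pi)$ with $\E(F)<\infty$, normed by $\|F\|_W^2=\|F\|_2^2+\E(F)$. By the Mecke formula,
\begin{equation}\label{mecke}
\E(F)=\frac c2\,\mathbf E\int(T+y)^{\kappa-\theta}y^{1+\gamma}\big(\partial_yF(\eta+\delta_{(y,s)})\big)^2m(dy,ds).
\end{equation}

The space $W$ is complete. Indeed, a Cauchy sequence has a subsequence along which, for almost every $(\eta,s)$, the functions of $y$ converge almost everywhere and their derivatives converge in $L^2_{\rm loc}(0,\infty)$. Fatou's lemma then gives convergence in $W$. Thus $(\E,W)$ is a Dirichlet form satisfying the chain and product rules. We denote its generator by $\HL$.

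It follows that $(\E,\F)$ is closable, and that $D(\E)$ is the closure of $\F$ in $W$. By weak compactness,
\begin{equation}\label{weak}
F_k\in D(\E),\quad F_k\to F\text{ in }L^2,\quad \sup_k\E(F_k)<\infty\quad\Longrightarrow\quad F\in D(\E).
\end{equation}

In the labelled model, for $n\ge2$, consider the sums over the cells of the $k$-th partition
\begin{equation}\label{Gk}
G_k=\sum_B\mu(B)^{n-1}\langle\phi1_B,\mu\rangle .
\end{equation}
They are integrals of uniformly bounded kernels against $\mu^{\otimes n}$, and they converge to $N(u^n,\phi)$. Hence $N(u^n,\phi)\in D(\E)$. By polynomial approximation, $N(u^2k,\phi)\in D(\E)$ for every $k\in C^2[0,1]$. For such functions $G=N(g,\phi)$, and for $g=u$,
\begin{equation}\label{grad}
D_iG=g'(x_i)\phi(\xi_i)-G^\circ,\qquad G^\circ=N(ug',\phi).
\end{equation}

\subsection{Integration by parts}

Fix a smooth nondecreasing function $\zeta$ that equals $0$ on $[0,1/2]$ and $1$ on $[1,\infty)$. Put $\zeta_\ep(u)=\zeta(u/\ep)$ for $0<\ep<1$. For a function $h$ on $(0,1]$ set
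\[
\dv h=r_h-uh'+(1-\theta)h,\qquad r_h=h'-(1+\alpha)h/u .
\]
If $h\in C^2$ vanishes near zero, then $u^{-1-\alpha}r_h=(u^{-1-\alpha}h)'$ gives
\begin{equation}\label{mean}
\int_0^1r_h'\,u^{-\alpha}du=r_h(1)+\alpha h(1).
\end{equation}
Let $V=\sum_ix_i^{1+\gamma}D_i$, so that $|VF|\le[F]^{1/2}$.

\begin{pro}\label{ibp}
Let $h\in C^1(0,1]$ satisfy $|h|+u|h'|\le Cu^{1+\beta}$ for some $\beta>\alpha$. Then, for $F\in W$,
\begin{equation}\label{ibp1}
\int\sum_ih(x_i)\phi(\xi_i)D_iF\,d\Pi=-\int F\,N(\dv h,\phi)\,d\Pi .
\end{equation}
If $\gamma>\alpha/2$, the same holds for $h=u^{1+\gamma}$, provided $N(\dv h,\phi)$ is read as $R(\phi)-(\theta+\gamma)\langle\phi,\mu^{1+\gamma}\rangle$. In particular,
\[
\int VF\,d\Pi=-\int Fb\,d\Pi,\qquad b=R(1)-(\theta+\gamma)H_{1+\gamma}.
\]
\end{pro}

\pf Suppose first that $F$ is bounded and $h$ vanishes near zero. By the Mecke formula, the left side integrates $\partial_yF(\eta+\delta_{(y,s)})$ against $c\alpha\phi(s)\omega(y)\,dy$, where
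\[
\omega(y)=y^{-1-\alpha}(T+y)^{1-\theta}h\Big(\frac y{T+y}\Big),\qquad
\omega'(y)=y^{-1-\alpha}(T+y)^{-\theta}(\dv h)\Big(\frac y{T+y}\Big).
\]
The function $\omega$ vanishes near zero, and tends to zero at infinity because $\theta+\alpha>0$. Integration by parts in $y$ gives (\ref{ibp1}). Truncation extends it to $F\in W$.

For general $h$, apply this to $h\zeta_\ep$ and let $\ep\to0$. The sum on the left is dominated by $CH_{1+2\beta-\gamma}^{1/2}[F]^{1/2}$, and $N(\dv(h\zeta_\ep),\phi)$ is dominated by $CH_\beta$.

Now let $h_\ep=u^{1+\gamma}\zeta_\ep$ and $r_\ep=r_{h_\ep}$. Then $|r_\ep'|\le Cu^{\gamma-1}$ and $r_\ep'\to\gamma(\gamma-\alpha)u^{\gamma-1}$. The right side of (\ref{mean}) equals $\gamma$. By Proposition \ref{count}, $N(r_\ep,\phi)\to R(\phi)$ in every $L^p$. The other two terms of $\dv h_\ep$ are dominated by $Cu^{1+\gamma}$ and converge to $-(\theta+\gamma)u^{1+\gamma}$.\eop

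Assume that $\gamma>\alpha/2$. Let $\DD$ be the space of $F\in D(\HL)$ for which all the seminorms
\[
|F|_p=\|F\|_p+\|[F]^{1/2}\|_p+\|\HL F\|_p
\]
are finite. This space is stable under smooth functions $f$ whose derivatives grow polynomially, and
\[
\HL f(F_1,\dots,F_n)=\sum_j\partial_jf\,\HL F_j+\frac12\sum_{j,l}\partial_j\partial_lf\,[F_j,F_l].
\]
For $f$ with bounded derivatives, this follows by testing against bounded elements of $W$. The general case follows by truncation.

Let $G=N(g,\phi)$ with $g=u$ or $g=u^2k$, $k\in C^2[0,1]$. By (\ref{grad}),
\[
[G,F]=\sum_ix_i^{1+\gamma}g'(x_i)\phi(\xi_i)D_iF-V(G^\circ F)+F\,VG^\circ .
\]
Proposition \ref{ibp} shows that $G\in\DD$ and
\begin{equation}\label{lin}
2\HL G=N\big(\dv(u^{1+\gamma}g'),\phi\big)-bG^\circ-VG^\circ .
\end{equation}
In particular $|N(u^2k,\phi)|_p\le C\|k\|_{C^2}\|\phi\|_\infty$. Since $D_i\log L=-\alpha$, we also have $\log L\in\DD$, with
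\begin{equation}\label{logL}
[\log L]=\alpha^2H_{1+\gamma},\qquad 2\HL\log L=-\alpha b .
\end{equation}

Both thresholds appear when one estimates $L$ by counting small masses.

\begin{pro}\label{est}
Let $g$ be smooth, zero near the origin and constant on $[1,\infty)$. Put $c_g=\int_0^1g'u^{-\alpha}du$ and $K_\ep=\ep^\alpha N(g(\cdot/\ep))$ for $0<\ep\le1$. Then $K_\ep\in D(\E)$ and
\[
\|K_\ep-c_gL\|_p\le C\ep^{\alpha/2},\qquad \|[K_\ep]\|_p\le C(1+\ep^{\alpha+\gamma-1}).
\]
If $\alpha+2\gamma\ge2$, then $\sup_\ep|K_\ep|_p<\infty$.
\end{pro}

\pf The first bound follows from Proposition \ref{count}. The function $K_\ep^\circ$ has the same form as $K_\ep$, with $ug'$ in place of $g$, so it is bounded in $L^p$. By (\ref{grad}),
\[
[K_\ep]\le2\ep^{\alpha+\gamma-1}\,\ep^\alpha N\big((u^{1+\gamma}g'^2)(\cdot/\ep)\big)+2(K_\ep^\circ)^2,
\]
which gives the second bound.

Let $\alpha+2\gamma\ge2$. Then $\alpha+\gamma>1$, so the last two terms of (\ref{lin}) are bounded in $L^p$. With $h=u^{1+\gamma}g'$, the first term is
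\[
\ep^{\gamma-1}\,\ep^\alpha N(r_h(\cdot/\ep))+\ep^\gamma\,\ep^\alpha N\big(((1-\theta)h-uh')(\cdot/\ep)\big).
\]
By (\ref{mean}), $c_{r_h}=0$. The first bound therefore shows that this term is $O(\ep^{\gamma-1+\alpha/2}+\ep^\gamma)$ in $L^p$.\eop

\subsection{Proof of Theorem \ref{thm2}}

(i) Closability was shown above. If $\phi_k\to\phi$ boundedly and $\nu_0$-almost everywhere, the corresponding cylinder functions converge in $W$. Hence the continuous elements of $\F$ form a core, and the form is regular on the support of the reference measure. It is strongly local by the chain rule, and $\E(1)=0$. The diffusion exists by \cite[Chapter 7]{FOT}.

Let $\pi$ denote averaging over the labels. If $F$ is a polynomial in functions $\langle\phi_j,\mu\rangle$, then $\pi F$ is a polynomial in the $H_n$, and $D_i\pi F=\pi D_iF$. So $\pi$ is a contraction from the labelled domain to the unlabelled one. The latter is contained in the former by (\ref{Gk}), and $\E(G,F)=\E(G,\pi F)$ when $G$ is unlabelled. It follows that the two resolvents agree on functions of the masses. This proves (i).

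We record a consequence of the Lyons-Zheng decomposition \cite[Theorem 5.7.1]{FOT}, which writes $F(X_t)-F(X_0)$ in terms of a forward and a backward martingale, each with bracket $\int[F](X_s)ds$. For continuous $F\in D(\E)$,
\begin{equation}\label{LZ}
\Big\|\sup_{s\le t}|F(X_s)-F(X_0)|\Big\|_p\le Ct^{1/2}\|[F]^{1/2}\|_p .
\end{equation}

\medskip\noindent(ii) The mass $\mu(B^k(\xi_i))$ decreases to $x_i$. Hence $\E^k(F)\ge\E(F)$ on $\F_k$, and $\E^k(F)\to\E(F)$ for $F\in\bigcup_l\F_l$.

Suppose that $F_n\in\F_k$ tends to zero in $L^2$ and is $\E^k$-Cauchy. Then $\E(F_n)\to0$ by (i). So each $D_iF_n$ tends to zero almost everywhere along a subsequence, and Fatou's lemma gives $\E^k(F_n)\to0$. Thus $\E^k$ is closable. As in (i), its closure defines a diffusion.

Extend all the closed forms by $+\infty$ to $L^2(\Pi)$. The inequality $\E^k\ge\E$ and weak lower semicontinuity give the lower bound in Mosco convergence. The upper bound holds because $\bigcup_l\F_l$ is dense in $D(\E)$, by martingale convergence. By \cite[Corollary 2.6.1]{M}, Mosco convergence implies strong convergence of the semigroups. Hence the finite dimensional distributions converge. For continuous $\phi$, apply (\ref{LZ}) to $\langle\phi,\cdot\rangle$ in the $k$-th model. The resulting bound is $C\|\phi\|_\infty t^{1/2}$, uniformly in $k$, and this gives tightness.

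\medskip\noindent(iii) Let $\gamma>\alpha/2$. Formula (\ref{lin}) with $g=u$ and the chain rule show that $\F\subset\DD$ and $\HL=\LL$ on $\F$. This proves the first assertion.

Let $\gamma\le\alpha/2$. Choose $\phi$ with $\nu_0(\phi)=0$ and $\nu_0(\phi^2)=1$. Put $F=\langle\phi,\mu\rangle$ and $G=N(g,\phi)$, where $g=u^{\alpha/2}\zeta_\ep$. By (\ref{dec}), $\|G\|_2^2=\int N(g^2)d\Pi\to\infty$ as $\ep\to0$. Averaging over the labels gives
\[
2\E(F,G)=\int\Big\{N(u^{1+\gamma}g')-2N(u^{2+\gamma}g')+H_{1+\gamma}N(u^2g')\Big\}d\Pi\ge\frac\alpha2\|G\|_2^2-C,
\]
since $u^{1+\gamma}g'\ge\frac\alpha2g^2$ and $0\le u^2g'\le Cu$. So $\E(F,\cdot)$ is not bounded on $L^2$, and $F$ is not in the domain of the generator.\eop

\section{Uniqueness and a conserved quantity}

In this section $\alpha/2<\gamma<1$. A {\it stationary solution} is a stationary continuous process $X'$ with marginal law $\Pi$ such that $F(X'_t)-\int_0^t\LL F(X'_s)ds$ is a martingale for every $F\in\F$. It need not be Markov or reversible. The diffusion $X$ is one such solution. A probability $\Pi'$ is {\it invariant for $\LL$} if $\int\LL F\,d\Pi'=0$ for all $F\in\F$.

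\begin{thm}\label{thm3}
In the labelled model, and also in the unlabelled model, the following are equivalent.

\noindent{\rm (i)} $\alpha+2\gamma\ge2$.

\noindent{\rm (ii)} $(\LL,\F)$ is essentially self-adjoint on $L^2(\Pi)$.

\noindent{\rm (iii)} Every stationary solution has the law of $X$.

\noindent{\rm (iv)} $\Pi$ is the only invariant probability for $\LL$ with a density in $L^2(\Pi)$.

\noindent If $\alpha+2\gamma<2$, there are uncountably many stationary solutions, with distinct laws, that are reversible Markov processes. For $\gamma=\alpha$, condition {\rm (i)} reads $\alpha\ge2/3$.
\end{thm}

\subsection{The conserved quantity}

Assume that $\alpha+2\gamma<2$, that is, $\kappa>\alpha/2$. Put
\[
Z_\ep=\sum_i(y_i^\kappa-\ep^\kappa)_+-\int_\ep^1\kappa y^{\kappa-\alpha-1}dy
=\int_\ep^\infty\kappa y^{\kappa-1}\big(\#\{i:y_i>y\}-y^{-\alpha}1_{\{y\le1\}}\big)dy .
\]
For $y\le1$ the last integrand has $L^1(\mathbf P)$ norm at most $y^{\kappa-1-\alpha/2}$. So $Z=\lim_{\ep\to0}Z_\ep$ exists almost surely, and
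\begin{equation}\label{add}
Z(\eta+\delta_{(y,s)})=Z(\eta)+y^\kappa .
\end{equation}
Under $\mathbf P$, $Z$ is a stable variable of index $a$ with positive jumps, and its support contains $[0,\infty)$. When $\gamma=\alpha<1/2$, it equals $L^{1-1/\alpha}H_{1-\alpha}$ up to an additive constant.

\begin{pro}\label{cons}
For every bounded Borel function $\psi$ and all $F,G\in\F$,
\begin{equation}\label{cons1}
\int\psi(Z)\,F\,\LL G\,d\Pi=-\frac12\int\psi(Z)\,[F,G]\,d\Pi .
\end{equation}
\end{pro}

\pf By a monotone class argument, we may take $\psi\in C_c^\infty(\mathbb R)$. We have
\[
D_iZ_\ep=\kappa T^\kappa x_i^{-\gamma}1_{\{y_i>\ep\}},\qquad [Z_\ep]=\kappa^2T^\kappa\sum_{y_i>\ep}y_i^\kappa .
\]
On $\{Z_\ep\in{\rm supp}\,\psi\}$ all the $y_i$ are below a constant $C_\ep$. The variables $\sum_iy_i1_{\{y_i\le C_\ep\}}$ and $\#\{i:y_i>\ep\}$ have all moments. Hence $\psi(Z_\ep)\in W$. Since $\LL G=\HL G$,
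\[
\int\psi(Z_\ep)F\LL G\,d\Pi=-\frac12\int\psi(Z_\ep)[F,G]\,d\Pi-\frac12\int\psi'(Z_\ep)F\,[Z_\ep,G]\,d\Pi .
\]
By (\ref{euler}),
\[
|[Z_\ep,G]|=\kappa T^\kappa\Big|\sum_{y_i>\ep}x_iD_iG\Big|=\kappa T^\kappa\Big|\sum_{y_i\le\ep}x_iD_iG\Big|\le CL^{\gamma/\alpha}\sum_{y_i\le\ep}y_i .
\]
The right side tends to zero in $L^1(\Pi)$, and (\ref{cons1}) follows.\eop

\subsection{Essential self-adjointness}

Assume that $\alpha+2\gamma\ge2$; in particular $\gamma>1/2$. We first enlarge the space of test functions, and then compare $\LL$ with the generator of independent particles.

Let $\CC$ be the closure of $\F$ in $\DD$ for the seminorms $|\cdot|_p$. It is an algebra contained in $D(\E)$, and it is stable under smooth functions whose derivatives grow polynomially. Suppose that $F_k\in\CC$ converges in probability to $F$ and is bounded in each seminorm. Then $F\in\CC$. Indeed, $F_k$, its gradient and $\HL F_k$ converge weakly in every $L^p$, and Mazur's lemma provides convex combinations that converge strongly.

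Let $\mathcal K$ be the span of the functions $g(y)\phi(s)$ with $g\in C_c^\infty(0,\infty)$ and $\phi\in B_b(S)$. Let $\QQ$ be the algebra of polynomials in the variables $\langle h,\eta\rangle$, $h\in\mathcal K$. Below, $\chi$ denotes a function in $C_c^\infty(0,\infty)$, evaluated at $T$. We write $\chi_1$ for another such function that equals one near ${\rm supp}\,\chi$.

\begin{pro}\label{core}
For every $\chi$ and every $Y\in\QQ$, we have $\chi Y\in\CC$.
\end{pro}

\pf We first show that $N(u^n,\phi)\in\CC$ for $n\ge2$. Only the labelled model needs an argument. Use the functions $G_k$ of (\ref{Gk}). Their kernels are uniformly bounded and $\|R(1)\|_p<\infty$. So it remains to bound in $L^p$ the following part of (\ref{gen}):
\[
\sum_B\Big\{(n-1)\mu(B)^{n-2}\langle\phi1_B,\mu\rangle R(1_B)+\mu(B)^{n-1}R(\phi1_B)\Big\}.
\]
Since $\sum_B\mu(B)^2\le1$, this is at most $C\big(\sum_BR(1_B)^2+\sum_BR(\phi1_B)^2\big)^{1/2}$ in absolute value. Averaging over independent signs gives
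\[
\Big\|\Big(\sum_BR(\phi1_B)^2\Big)^{1/2}\Big\|_p\le\max_\pm\Big\|R\Big(\sum_B\pm\phi1_B\Big)\Big\|_p\le C\|\phi\|_\infty ,
\]
and the same holds with $\phi=1$. Thus $N(u^n,\phi)\in\CC$. By the bound following (\ref{lin}), $N(u^2k,\phi)\in\CC$ for all $k\in C^2[0,1]$.

In particular $K_\ep\in\CC$. Proposition \ref{est} now gives $L\in\CC$, and hence $\chi\in\CC$.

Let $h=g\phi\in\mathcal K$. Expand the smooth function $\chi(t)u^{-2}g(tu)$ in a Fourier series in $t$, on an interval containing ${\rm supp}\,\chi_1$. Its coefficients $k_n$ decrease rapidly in $C^2[0,1]$. With $\lambda$ the basic frequency,
\[
\chi\,\langle h,\eta\rangle=\sum_{n\in\mathbb Z}\chi_1e^{\mathrm in\lambda T}N(u^2k_n,\phi).
\]
The seminorms of $\chi_1e^{\mathrm in\lambda T}$ are $O(1+n^2)$, so the series converges in every seminorm. Finally, $\chi Y$ is $\chi$ times a polynomial in functions $\chi_1\langle h,\eta\rangle$.\eop

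\begin{pro}\label{bbound}
For $F\in\DD$, we have $\|bF\|_2\le C\|F\|_W$.
\end{pro}

\pf Use $h_\ep$ and $r_\ep$ from the proof of Proposition \ref{ibp}. Put $V_\ep=\sum_ih_\ep(x_i)D_i$ and $b_\ep=N(\dv h_\ep)$. Then $b_\ep\to b$ in every $L^p$. Applying (\ref{ibp1}) to $F^2b_\ep$, we get
\[
\int F^2b_\ep^2\,d\Pi=-2\int Fb_\ep V_\ep F\,d\Pi-\int F^2\,V_\ep b_\ep\,d\Pi .
\]
By (\ref{grad}), $V_\ep b_\ep=N(h_\ep(\dv h_\ep)')-N(h_\ep)N(u(\dv h_\ep)')$. Here $|h_\ep(\dv h_\ep)'|\le Cu^{2\gamma}\le Cu$, $N(h_\ep)\le1$, and $u(\dv h_\ep)'=ur_\ep'+O(u)$. Hence
\[
|V_\ep b_\ep|\le C+|N(ur_\ep')| .
\]
Moreover $|(ur_\ep')'|\le Cu^{\gamma-1}$, and $\int_0^1(ur_\ep')'u^{-\alpha}du=r_\ep'(1)+\alpha\gamma=\gamma^2$. By Proposition \ref{count}, $N(ur_\ep')\to\gamma R(1)$ in every $L^p$. Letting $\ep\to0$ gives
\[
\|bF\|_2^2\le2\|bF\|_2\|[F]^{1/2}\|_2+C\|F\|_2(\|F\|_2+\|bF\|_2),
\]
which proves the bound.\eop

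Define
\[
A=\frac12\big(y^{1+\gamma}\partial_y^2+(\gamma-\alpha)y^\gamma\partial_y\big),\qquad \LL_0Y=\sum_iA_{y_i}Y,\quad Y\in\QQ .
\]
By the Mecke formula, $\LL_0$ is symmetric on $L^2(\mathbf P)$, and
\[
\|Y\|_0^2:=\mathbf E[Y(1-\LL_0)Y]=\mathbf E\big[Y^2+\tfrac12T^{-\kappa}[Y]\big].
\]
In particular $\|\chi Y\|_W\le C_\chi\|Y\|_0$.

\begin{pro}\label{free}
$(\LL_0,\QQ)$ is essentially self-adjoint on $L^2(\mathbf P)$.
\end{pro}

\pf We follow \cite{AKR}. The equation $Ag=0$ has the solutions $1$ and $y^{1+\alpha-\gamma}$. For the measure $y^{-1-\alpha}dy$, the first is not square integrable at zero, and the second is not square integrable at infinity. By Weyl's limit point criterion, $(A,\mathcal K)$ is essentially self-adjoint on $L^2(m)$.

For $h\in\mathcal K$, let
\[
e(h)=e^{-\langle h,m\rangle}\prod_i(1+h(y_i,\xi_i))=\sum_nI_n(h^{\otimes n})/n!,
\]
where $I_n$ is the multiple Wiener-It\^o integral. Since $\langle Ah,m\rangle=0$, we have $\sum_iA_{y_i}e(h)=\frac d{dt}e(h+tAh)|_{t=0}$. Comparing homogeneous terms gives $\LL_0I_n(h^{\otimes n})=nI_n(Ah\otimes h^{\otimes(n-1)})$. The variables $I_n(h^{\otimes n})$ span $\QQ$. So, under the chaos isomorphism, $\LL_0$ is the second quantization of $(A,\mathcal K)$. The second quantization of an essentially self-adjoint operator is essentially self-adjoint (\cite[\S VIII.10]{RS}).\eop

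\subsection{Proof of Theorem \ref{thm3}}

(i)$\Rightarrow$(ii). Let $w\in L^2(\Pi)$ be orthogonal to $(1-\LL)\F$. We must show that $w=0$. Note that $w$ is also orthogonal to $(1-\HL)\CC$.

Let $Y\in\QQ$, and let $F\in W$ be bounded. Integrating by parts in $y$ in the bilinear version of (\ref{mecke}), we obtain
\[
\frac12\int[Y,\chi F]\,d\Pi=-\int\chi F\Big(T^\kappa\LL_0Y+\frac{\kappa-\theta}2VY\Big)d\Pi .
\]
There are no boundary terms, since $\partial_yY(\eta+\delta_{(y,s)})$ has compact support in $y$. The product rule then gives
\begin{equation}\label{comp}
\HL(\chi Y)=\chi T^\kappa\LL_0Y+\frac{\kappa-\theta}2\chi VY+[\chi,Y]+Y\HL\chi .
\end{equation}
By (\ref{logL}), $|\HL\chi|\le C_\chi(1+|b|)|\chi_1|$. Apply Proposition \ref{bbound} to $\chi_1Y$. It shows that the last three terms of (\ref{comp}) have $L^2(\Pi)$ norm at most $C_\chi\|Y\|_0$.

By Proposition \ref{core}, $\int w(1-\HL)(\chi Y)d\Pi=0$. Hence $v=\chi T^{\kappa-\theta}w\in L^2(\mathbf P)$ satisfies
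\[
|\mathbf E[v(1-\LL_0)Y]|\le C\|Y\|_0,\qquad Y\in\QQ .
\]
By the Riesz theorem, this functional is represented by an element $v'$ of the $\|\cdot\|_0$-closure of $\QQ$. By Proposition \ref{free}, $(1-\LL_0)\QQ$ is dense, so $v'=v$. Take $Y_k\in\QQ$ converging to $v$ in this norm. Then $\chi_1T^{\theta-\kappa}Y_k\in\CC$ converges to $\chi w$ in $W$. Thus $\chi w\in D(\E)$ for every $\chi$.

For $F\in\CC$, the function $(1-\HL)(\chi F)$ vanishes when $T\notin{\rm supp}\,\chi$. Therefore
\[
\int w\chi F\,d\Pi+\E(\chi_1w,\chi F)=0 .
\]
This identity extends by continuity to $F\in D(\E)$. Taking $F=\chi w$, we get
\[
\|\chi w\|_2^2+\E(\chi w)=\frac12\int w^2[\chi]\,d\Pi .
\]
Choose $\chi=\chi_0(n^{-1}\log T)$, where $\chi_0\in C_c^\infty(\mathbb R)$ and $\chi_0(0)=1$. By (\ref{logL}), $[\chi]\le Cn^{-2}$. Letting $n\to\infty$ gives $w=0$.

\medskip\noindent(ii)$\Rightarrow$(iii). The closure of $\LL$ is self-adjoint, so it equals $\HL$. Let $X'$ be a stationary solution, with filtration $(\mathcal G_t)$. Since its marginals are $\Pi$, the martingale property extends to all $F\in D(\HL)$. Apply it to $F=(\lambda-\HL)^{-1}f$, with $f$ bounded and continuous, and take Laplace transforms:
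\[
E\Big[\int_0^\infty e^{-\lambda t}f(X'_{s+t})\,dt\,\Big|\,\mathcal G_s\Big]=(\lambda-\HL)^{-1}f(X'_s).
\]
Hence $X'$ is Markov with semigroup $e^{t\HL}$, and its law is determined.

\medskip\noindent(ii)$\Rightarrow$(iv). An invariant density $\psi\in L^2$ lies in the kernel of $\LL^*=\HL$. So $\E(\psi_n)=0$ for $\psi_n=\psi\wedge n$, and $\psi_n(\eta+\delta_{(y,s)})$ does not depend on $y$. The $k$-th chaos kernel of $\psi_n$ is a multiple of the expectation of its $k$-fold difference (\cite[Chapter 18]{LP}). For $k\ge1$ it therefore does not depend on $y_1$. It lies in $L^2(m^k)$, and $y^{-1-\alpha}dy$ is an infinite measure, so it vanishes. Hence $\psi$ is constant.

\medskip\noindent Now suppose that (i) fails. Fix $q>0$, and let $\Pi^+$ and $\Pi^-$ be $\Pi$ conditioned on $\{Z>q\}$ and $\{Z\le q\}$. By Proposition \ref{cons}, both are invariant for $\LL$. So (iv) fails, and therefore (ii) fails.

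Proposition \ref{cons} also shows that the forms $\frac12\int[F,G]d\Pi^\pm$ on $\F$ are generated by $\LL$, and so are closable. As in Theorem \ref{thm2} (i), their closures define stationary reversible diffusions, and these solve the martingale problem. Mix their laws with weights $\Pi(Z>q)$ and $\Pi(Z\le q)$. The result is a stationary solution $X^q$. It is Markov and reversible, and its semigroup is the direct sum of the two semigroups. In particular this semigroup fixes $1_{\{Z>q\}}$.

A function fixed by a symmetric semigroup belongs to the domain of the form. By (\ref{add}), $1_{\{Z>q\}}$ has a jump in $y$ whenever $Z(\eta)<q$, so it is not in $W$. Thus $X^q$ and $X$ have different laws. The proof of the completeness of $W$ shows that every function in the domain of the $\Pi^+$-form is locally absolutely continuous on $\{y:Z(\eta)+y^\kappa>q\}$. This fails for $1_{\{Z>q'\}}$ when $q'>q$. So the processes $X^q$, $q>0$, have distinct laws, and (iii) fails.\eop

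\begin{rem}
For $\alpha+2\gamma<2$, Theorem \ref{thm2} (ii) shows that the finite dimensional models select $X$ among the solutions. We have not classified all the solutions in this range.
\end{rem}

\section{The evolution of the diversity}

In this section $0\le\gamma<1$ is arbitrary, and $X$ is the stationary unlabelled diffusion, with semigroup $(P_t)$. For $\gamma=0$ it is Petrov's diffusion (\cite{FS0}). By Theorem \ref{thm2} (i), the results also describe the ranked masses of the labelled model.

\begin{thm}\label{thm4}
{\rm (i)} Almost surely, $L_t=\lim_{i\to\infty}iX_i(t)^\alpha$ exists for all $t\ge0$. It is locally H\"older continuous of every order less than $(a\wedge1)/2$.

\noindent{\rm (ii)} Let $\alpha+\gamma\ge1$. Then $L_t>0$ for all $t$, and $\log L_t$ has quadratic variation $\alpha^2\int_0^tH_{1+\gamma}(X_s)ds$. If also $\gamma>\alpha/2$, there is a Brownian motion $B$ such that
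\[
dL_t=\alpha L_tH_{1+\gamma}(X_t)^{1/2}dB_t+\frac\alpha2L_t\Big\{(\theta+\alpha+\gamma)H_{1+\gamma}(X_t)-R(1)(X_t)\Big\}dt .
\]
For $\gamma=\alpha\ge1/2$, the drift is the logistic one, $\frac\alpha2L_t\{(\theta+2\alpha)H_{1+\alpha}(X_t)-\alpha L_t\}$.

\noindent{\rm (iii)} Let $\alpha+\gamma<1$, and put $\sigma^2=2(\kappa^2/2)^a/\Gamma(1-a)$. As $\ep\to0$,
\begin{equation}\label{tan}
\Big(X_0,\ \big(\ep^{-a/2}(L_{\ep t}-L_0)\big)_{t\ge0}\Big)\Longrightarrow\Big(X_0,\ \sigma L_0^{1/2}B^{a/2}\Big)
\end{equation}
in $\overline\nabla_\infty\times C[0,\infty)$. Here $B^{a/2}$ is a standard fractional Brownian motion of Hurst index $a/2$, independent of $X_0$. Moreover, with $\mathcal N$ a standard normal variable,
\begin{equation}\label{var}
\sum_{0\le k<nt}|L_{(k+1)/n}-L_{k/n}|^{2/a}\longrightarrow\sigma^{2/a}E|\mathcal N|^{2/a}\int_0^tL_s^{1/a}ds\qquad\text{in }L^1 .
\end{equation}
In particular, $(L_t)$ is not a semimartingale. Almost surely, there is no interval on which it is H\"older continuous of an order greater than $a/2$.
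\end{thm}

\subsection{The action of the semigroup on the diversity}

Assume that $a<1$, that is, $\kappa>\alpha$. Then $H_\kappa$ has all moments, and
\[
\sum_ix_i|D_iF|\le H_\kappa^{1/2}[F]^{1/2}.
\]
So the identity (\ref{euler}) extends to every $F\in D(\E)$. This is the constraint mentioned in the introduction. The diversity violates it, since $\sum_ix_iD_iL=-\alpha L$.

We approximate $P_tL$ by an explicit function. For $t>0$ set $s=\kappa^2t/2$ and
\[
f_s(z)=\frac{s^a(1-e^{-z/s})}{\Gamma(1-a)},\qquad g_t(u)=f_s(u^\kappa),\qquad J_t=N(g_t).
\]
For $\gamma=0$, $J_t$ is a multiple of the expected number of types in a sample of Poisson size with mean $2/t$.

We have $|g_t'|\le C_tu^{\kappa-1}$. So the energies of $N(g_t\zeta_\ep)$ are bounded by $C_t\int(H_\kappa+H_\kappa^2)d\Pi$, and $J_t\in D(\E)$ by (\ref{weak}). Termwise differentiation shows that (\ref{grad}) holds for $J_t$. It also shows that $t\mapsto J_t$ is continuously differentiable in $L^2$ on $(0,\infty)$.

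Let $k\in C^1[0,\infty)$ satisfy $k(0)=0$, and let $k'$ decay exponentially. Proposition \ref{count} gives, for $\ep\le1$,
\begin{equation}\label{lln}
\Big\|\ep^aN\big(k(u^\kappa/\ep)\big)-L\int_0^\infty k'(z)z^{-a}dz\Big\|_p\le C\ep^{a/2}.
\end{equation}
Consequently $J_t\to L$ in $L^p$ as $t\to0$, and $J_t^\circ$ is bounded in $L^p$ for $t\le1$.

Next, with $z=u^\kappa$ and $s'=\kappa^2t'/2$, we have $u^{1+\gamma}g_t'g_{t'}'=\kappa^2zf_s'f_{s'}'$, and
\[
\int_0^\infty\kappa^2zf_s'f_{s'}'\,az^{-1-a}dz=\frac{a\kappa^2(s+s')^{a-1}}{\Gamma(1-a)}=\sigma^2a(t+t')^{a-1}.
\]
Apply (\ref{lln}) to this term of $[J_{\ep t},J_{\ep t'}]$. By the Cauchy-Schwarz inequality, the terms containing $J^\circ$ are $O(\ep^{(a-1)/2})$. We obtain
\begin{equation}\label{cov}
\ep^{1-a}[J_{\ep t},J_{\ep t'}]\to\sigma^2a(t+t')^{a-1}L\quad\text{in }L^1,\qquad \E(J_t)\le Ct^{a-1}\quad(t\le1).
\end{equation}

\begin{pro}\label{heat}
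As $t\to0$,
\[
\int_0^t\E(P_vL-J_v)\,dv=o(t^a),\qquad \int L(L-P_tL)\,d\Pi\sim\frac{\sigma^2t^a}2\int L\,d\Pi .
\]
\end{pro}

\pf Let $F\in D(\E)$. We have $u^{1+\gamma}g_t'=\kappa uf_s'(u^\kappa)$. By (\ref{euler}), we may subtract the linear part of this function:
\[
[J_t,F]=\sum_ih_t(x_i)D_iF-J_t^\circ VF,\qquad h_t(u)=\kappa u\big(f_s'(u^\kappa)-f_s'(0)\big).
\]
The function $h_t$ satisfies the hypothesis of Proposition \ref{ibp} with $\beta=\kappa$. A direct computation gives
\[
r_{h_t}=\kappa^2\big(zf_s''-af_s'+af_s'(0)\big)=\kappa^2\partial_sf_s=2\partial_tg_t .
\]
The rest of $\dv h_t$ is bounded by $Ct^{a-1}u$, so its sum over the masses is at most $Ct^{a-1}$. Hence, for $t\le1$,
\[
\Big|\E(J_t,F)+\int F\,\partial_tJ_t\,d\Pi\Big|\le Ct^{a-1}\|F\|_2+C\E(F)^{1/2}.
\]
Take $F=e_t:=P_tL-J_t$. Then
\[
\frac12\frac d{dt}\|e_t\|_2^2=-\E(e_t)-\E(J_t,e_t)-\int e_t\,\partial_tJ_t\,d\Pi\le-\frac12\E(e_t)+C+Ct^{a-1}\|e_t\|_2 .
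\]
Since $e_t\to0$ in $L^2$ as $t\to0$, integration gives
\[
\sup_{v\le t}\|e_v\|_2^2+\int_0^t\E(e_v)dv\le C(t+t^{2a})=o(t^a).
\]
The second assertion follows from (\ref{cov}) and the identity $\int L(L-P_tL)d\Pi=2\int_0^{t/2}\E(P_vL)dv$.\eop

\subsection{Proof of Theorem \ref{thm4}}

(i) The functions $K_\ep$ of Proposition \ref{est} are continuous on $\overline\nabla_\infty$. Take $\ep=t^{1/\kappa}$ in that proposition and use (\ref{LZ}). This gives
\begin{equation}\label{mom}
\|L(X_t)-L(X_0)\|_p\le Ct^{(a\wedge1)/2},\qquad t\le1 .
\end{equation}
By Kolmogorov's criterion, $L(X_t)$ has a version $\ell_t$ with the stated H\"older continuity. It remains to identify $\ell_t$ at all times.

Divide $[0,1]$ into intervals of length about $\ep^2$. At each endpoint, $\|K_\ep(X_t)-c_g\ell_t\|_p\le C\ep^{\alpha/2}$. By (\ref{LZ}), the oscillation of $K_\ep(X_t)$ on each interval has norm at most $C\ep^{1/2}$. The maxima over all intervals are therefore $O(\ep^{\alpha/2-2/p})$ in $L^p$. Take $p$ large and fix $0<\lambda<1$. The Borel-Cantelli lemma and the continuity of $\ell$ give
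\[
\sup_{t\le1}|K_{\lambda^n}(X_t)-c_g\ell_t|\to0\qquad\text{almost surely}.
\]
Choose $g$ nondecreasing, with $1_{[1,\infty)}\le g\le1_{(\lambda,\infty)}$. Then $1\le c_g\le\lambda^{-\alpha}$, and
\[
\#\{i:x_i\ge\ep\}\le\ep^{-\alpha}K_\ep\le\#\{i:x_i>\lambda\ep\}.
\]
Let $\lambda\uparrow1$ along a sequence. We obtain $u^\alpha\#\{i:X_i(t)>u\}\to\ell_t$ as $u\to0$, for all $t\le1$. This is equivalent to $iX_i(t)^\alpha\to\ell_t$. Stationarity extends it to all $t$.

\medskip\noindent(ii) By Proposition \ref{est} and (\ref{weak}), $L\in D(\E)$. The functions $\log(L+\delta)$ have bounded energy, so also $\log L\in D(\E)$. The Fukushima decomposition \cite[Theorem 5.2.2]{FOT} gives a finite continuous version of $\log L(X_t)$. This version equals $\log L_t$ at rational times, so $L_t>0$ for all $t$. It is the sum of a process of zero energy and a martingale with bracket $\alpha^2\int_0^tH_{1+\gamma}(X_s)ds$. This gives the quadratic variation.

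If $\gamma>\alpha/2$, then by (\ref{logL}) the function $\log L$ is in the domain of the generator of $X$, and the part of zero energy is $-\frac\alpha2\int_0^tb(X_s)ds$. The equation follows from It\^o's formula.

\medskip\noindent(iii) Extend $X$ to a stationary process on $\mathbb R$, with filtration $(\mathcal G_r)$. For $G\in L^2$, the martingale $r\mapsto P_{t-r}G(X_r)$, $r\le t$, has a continuous version with bracket $\int[P_{t-r}G](X_r)dr$. For $G$ in a bounded spectral subspace, this follows from It\^o's formula and the exponential series for $P_{t-r}$. It extends to $L^2$ because $\int_0^t\E(P_vG)dv\le\|G\|_2^2/2$.

Fix times $t_j\ge0$ and coefficients $c_j$ with $\sum_jc_j=0$. For $\rho>0$, write
\[
\ep^{-a/2}\sum_jc_jL_{\ep t_j}=M_\ep+U_\ep,\qquad U_\ep=\ep^{-a/2}\sum_jc_jP_{\ep(t_j+\rho)}L(X_{-\ep\rho}).
\]
By Proposition \ref{heat},
\[
E[U_\ep^2]\to\sigma^2E[L_0]\,Q_\rho,\qquad Q_\rho=-\frac12\sum_{j,l}c_jc_l(t_j+t_l+2\rho)^a .
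\]
Since $\sum_jc_j=0$, we have $Q_\rho\to0$ as $\rho\to\infty$.

The variable $M_\ep$ is the terminal value of a continuous martingale that starts from zero at time $-\ep\rho$. Its total bracket is
\[
\langle M_\ep\rangle=\sum_{j,l}c_jc_l\int_{-\rho}^{t_j\wedge t_l}\ep^{1-a}\big[P_{\ep(t_j-r)}L,P_{\ep(t_l-r)}L\big](X_{\ep r})\,dr .
\]
By Proposition \ref{heat} and the Cauchy-Schwarz inequality, replacing each $P_vL$ by $J_v$ changes this by $o(1)$ in $L^1$. After the replacement, the $L^1$ norm of the integrand is at most $C((t_j-r)(t_l-r))^{(a-1)/2}$, which is integrable. Also $L(X_{\ep r})\to L_0$ in $L^1$. By (\ref{cov}) and dominated convergence,
\[
\langle M_\ep\rangle\to\sigma^2L_0(Q-Q_\rho)\quad\text{in }L^1,\qquad Q=-\frac12\sum_{j,l}c_jc_l|t_j-t_l|^a .
\]
Note that $Q$ is the variance of $\sum_jc_jB^{a/2}_{t_j}$.

Put $v_\ep=\sigma^2L(X_{-\ep\rho})(Q-Q_\rho)$. This variable is $\mathcal G_{-\ep\rho}$-measurable, and $\langle M_\ep\rangle-v_\ep\to0$ in probability. Stop the martingale when its bracket reaches $v_\ep+1$. With probability tending to one, this changes nothing. For the stopped martingale, $\exp\{\mathrm iM_\ep+\frac12(\langle M_\ep\rangle-v_\ep)\}$ is bounded, and its conditional mean given $\mathcal G_{-\ep\rho}$ is $e^{-v_\ep/2}$. Since $X_{-\ep\rho}\to X_0$, we get, for bounded continuous $\psi$,
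\[
E\big[\psi(X_0)e^{\mathrm iM_\ep}\big]\to E\big[\psi(X_0)e^{-\sigma^2L_0(Q-Q_\rho)/2}\big].
\]
Letting $\rho\to\infty$ gives convergence of the finite dimensional distributions in (\ref{tan}). Tightness follows from (\ref{mom}).

For (\ref{var}), put $p=2/a$ and $c_*=\sigma^pE|\mathcal N|^p$. By (\ref{tan}), and the uniform integrability supplied by (\ref{mom}), for fixed $l$ and $n\to\infty$,
\[
E\Big|\frac1l\sum_{k<l}n|L_{(k+1)/n}-L_{k/n}|^p-c_*L_0^{1/a}\Big|\to
\sigma^pE\big[L_0^{1/a}\big]\;E\Big|\frac1l\sum_{k<l}|B^{a/2}_{k+1}-B^{a/2}_k|^p-E|\mathcal N|^p\Big| .
\]
The right side tends to zero as $l\to\infty$, because fractional Gaussian noise is ergodic. Split the sum in (\ref{var}) into blocks of $l$ terms and use stationarity. Up to an $L^1$ error that vanishes as $n\to\infty$ and then $l\to\infty$, the sum equals a Riemann sum for $c_*\int_0^tL_s^{1/a}ds$. This proves (\ref{var}).

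The limit in (\ref{var}) increases strictly in $t$, and $2/a>2$. For a continuous semimartingale, or on an interval of H\"older continuity of order greater than $a/2$, the sums would tend to zero. This proves the last assertions.\eop

\begin{rem}
For Petrov's diffusion, $a=\alpha$ and $\sigma^2=2^{1-\alpha}/\Gamma(1-\alpha)$ for every $\theta>-\alpha$. So the H\"older exponent $\alpha/2$, obtained as a lower bound in \cite{FPRW21,FRSW} for the underlying branching processes, is exact for Petrov's diffusion.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AKR} S. Albeverio, Yu.G. Kondratiev and M. R\"ockner. Analysis and geometry on configuration spaces. J. Funct. Anal. {\bf 154}, 444--500 (1998).

\bibitem{DS} L. Dello Schiavo and G.E. Sodini. Essential self-adjointness for the generators of the Vershik and Gamma diffusions. arXiv:2612.13250 (2026).

\bibitem{Eb} A. Eberle. Uniqueness and Non-Uniqueness of Semigroups Generated by Singular Diffusion Operators. Lecture Notes in Math., Vol. 1718. Springer (1999).

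\bibitem{EK} S.N. Ethier and T.G. Kurtz. The infinitely-many-neutral-alleles diffusion model. Adv. Appl. Probab. {\bf 13}, 429--452 (1981).

\bibitem{FS0} S. Feng and W. Sun. Some diffusion processes associated with two parameter Poisson-Dirichlet distribution and Dirichlet process. Probab. Theory Relat. Fields {\bf 148}, 501--525 (2010).

\bibitem{FS19} S. Feng and W. Sun. A dynamic model for the two-parameter Dirichlet process. Potential Anal. {\bf 51}, 147--164 (2019).

\bibitem{FS} S. Feng and W. Sun. Dynamical models for the two-parameter Poisson-Dirichlet distribution and the Pitman-Yor process. arXiv:2606.08925 (2026).

\bibitem{FPRW21} N. Forman, S. Pal, D. Rizzolo and M. Winkel. Diffusions on a space of interval partitions: Poisson-Dirichlet stationary distributions. Ann. Probab. {\bf 49}, 793--831 (2021). See also arXiv:1609.06706.

\bibitem{FPRW23} N. Forman, S. Pal, D. Rizzolo and M. Winkel. Ranked masses in two-parameter Fleming-Viot diffusions. Trans. Amer. Math. Soc. {\bf 376}, 1089--1111 (2023).

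\bibitem{FRSW} N. Forman, D. Rizzolo, Q. Shi and M. Winkel. A two-parameter family of measure-valued diffusions with Poisson-Dirichlet stationary distributions. Ann. Appl. Probab. {\bf 32}, 2211--2253 (2022).

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda. Dirichlet Forms and Symmetric Markov Processes, 2nd ed. De Gruyter (2011).

\bibitem{LP} G. Last and M. Penrose. Lectures on the Poisson Process. Cambridge University Press (2017).

\bibitem{MR} M.B. Marcus and J. Rosen. $p$-variation of the local times of symmetric stable processes and of Gaussian processes with stationary increments. Ann. Probab. {\bf 20}, 1685--1713 (1992).

\bibitem{M} U. Mosco. Composite media and asymptotic Dirichlet forms. J. Funct. Anal. {\bf 123}, 368--421 (1994).

\bibitem{P} L.A. Petrov. Two-parameter family of infinite-dimensional diffusions on the Kingman simplex. Funct. Anal. Appl. {\bf 43}, 279--296 (2009).

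\bibitem{PY} J. Pitman and M. Yor. The two-parameter Poisson-Dirichlet distribution derived from a stable subordinator. Ann. Probab. {\bf 25}, 855--900 (1997).

\bibitem{RS} M. Reed and B. Simon. Methods of Modern Mathematical Physics I: Functional Analysis. Academic Press (1980).

\bibitem{Ro} J. Rosen. Second order limit laws for the local times of stable processes. S\'eminaire de Probabilit\'es XXV, 407--424. Springer (1991).

\bibitem{R} M. Ruggiero. Species dynamics in the two-parameter Poisson-Dirichlet diffusion model. J. Appl. Probab. {\bf 51}, 174--190 (2014).

\bibitem{RWF} M. Ruggiero, S.G. Walker and S. Favaro. Alpha-diversity processes and normalized inverse-Gaussian diffusions. Ann. Appl. Probab. {\bf 23}, 386--425 (2013).

\end{thebibliography}
\end{document}
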